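\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\fac}{\operatorname{Fac}}
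\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\tsilt}{\operatorname{\mathsf{2silt}}}
\newcommand{\sttilt}{\operatorname{\mathsf{s\tau-tilt}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Sharing the support $\tau$-tilting poset with path algebras]
{Algebras sharing the same support $\tau$-tilting poset with path algebras
without multiple arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aihara and Kase determined the finite dimensional algebras whose support
$\tau$-tilting poset is that of a tree quiver algebra. We solve the same
problem for every connected acyclic quiver without multiple arrows, tame or
wild. For a tree, such an algebra always maps onto the path algebra. This fails
in general, and the correct requirement is a non-zero factor algebra which is
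free over the path algebra. The quivers $\At_{r,1}$ are treated by a separate
criterion, in terms of a localization.
\end{abstract}

\maketitle

\section*{Introduction}

The tilting modules over a finite dimensional algebra form a poset, and Happel
and Unger proved that a path algebra without multiple arrows can be recovered
from this poset among hereditary algebras \cite{HU}. For arbitrary algebras, the
natural replacement is the poset $\sttilt\Lambda$ of support $\tau$-tilting
modules of Adachi, Iyama and Reiten \cite{AIR}. It does not determine $\Lambda$:
for instance, it is unchanged when central radical elements are factored out
\cite{EJR}. So the theorem of Happel and Unger leads to the following problem.

\begin{question*}
Let $\Delta$ be a connected acyclic quiver without multiple arrows. Which
algebras have the same support $\tau$-tilting poset as $k\Delta$?
\end{question*}

Aihara and Kase answered this when $\Delta$ is a tree \cite{AK}. Kase then
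solved the analogous problem for preprojective algebras of type $A$ \cite{K1},
and for Nakayama algebras and generalized Brauer tree algebras \cite{K2}. He
also proved in \cite{K2} that the poset of any algebra determines its quiver up
to loops and multiplicities of arrows. (We refer to the arXiv versions of
\cite{AK,K2}. We have not seen the second part of \cite{K2}, which is mentioned
in \cite{HLZ}.) As far as we know, the question was open whenever $\Delta$ is
not a tree.

In this paper we answer it for all $\Delta$. For $r\geq2$, let $\At_{r,1}$ be
the quiver consisting of a path
$0\xrightarrow{\beta_1}1\to\cdots\xrightarrow{\beta_r}r$ and an arrow
$\alpha:0\to r$.

\begin{maintheorem*}[Corollary \ref{main}]
Let $\Delta$ be a connected acyclic quiver without multiple arrows, and let
$\Lambda=kQ/I$, where $k$ is algebraically closed and $I$ is admissible. Write
$Q^\circ$ for $Q$ with its loops deleted, and $\fa$ for the ideal of $\Lambda$
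generated by the arrows of $Q^\circ$. Then
$\sttilt\Lambda\simeq\sttilt k\Delta$ if and only if the following hold:
\begin{enumerate}[\rm(a)]
\item $Q^\circ\simeq\Delta$;
\item $e_i\Lambda\alpha+e_i\fa^2e_j=\alpha\Lambda e_j+e_i\fa^2e_j$ for every
arrow $\alpha:i\to j$ of $Q^\circ$;
\item if $\Delta$ is not of the form $\At_{r,1}$, some non-zero factor algebra
of $\Lambda$ is free as a right $kQ^\circ$-module;
\item[\rm(c$'$)] if $\Delta=\At_{r,1}$, the algebra obtained from $\Lambda$ by
inverting $\beta_1,\dots,\beta_r$ is infinite dimensional.
\end{enumerate}
\end{maintheorem*}

Condition (c) can be decided by finitely many steps of linear algebra
(Proposition \ref{closed}). If no arrow of $\Delta$ is parallel to a longer
path, then, given (a) and (b), it says that $I$ lies in the ideal generated by
the loops (Corollary \ref{nobypass}). This case contains the theorem of
\cite{AK}. In general $k\Delta$ need not be a factor algebra of $\Lambda$, and
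the answer can depend on whether a coefficient of a relation is a root of unity
(Example \ref{root}). Condition (c$'$) cannot be replaced by (c)
(Example \ref{exception}). We do not treat multiple arrows in $\Delta$. There
even (a) fails, as all Kronecker quivers with at least two arrows have the same
poset.

\subsection*{Notation}
Throughout, $k$, $\Lambda=kQ/I$, $Q^\circ$, $\fa$ and $\Delta$ are as in the
Main Theorem. We put $A:=k\Delta$ and denote by $n$ the number of vertices of
$\Delta$.

\begin{enumerate}[(1)]
\item Paths are composed from left to right, and $|p|$ is the length of a path
$p$. A \emph{bypass} is a path of length at least two which is parallel to an
arrow.
\item Modules are right modules, finite dimensional unless we say otherwise. We
put $P_i:=e_iA$, $R_i:=e_i\Lambda e_i$ and $J_i:=\operatorname{rad}R_i$.
\item The category of factor modules of finite direct sums of copies of $M$ is
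$\fac M$. An unadorned $\otimes$ is taken over $A$.
\item The \emph{graph} of a poset is the underlying graph of its Hasse quiver.
\end{enumerate}

\section{Preliminary}

We collect the known results that we use, together with two lemmas.

\subsection{Support $\tau$-tilting modules and silting complexes}

A two-term complex $T=[T^{-1}\to T^0]$ in $\Kb(\proj\Lambda)$ is
\emph{presilting} if $\Hom(T,T[1])=0$, and \emph{silting} if it also generates
$\Kb(\proj\Lambda)$ as a thick subcategory. All (pre)silting complexes below are
two-term. The basic silting complexes form a poset $\tsilt\Lambda$, where
$T\geq T'$ means $\Hom(T,T'[1])=0$. Those having $C$ as a direct summand form a
subposet $\tsilt_C\Lambda$. The \emph{g-vector} of $T$ is
$g(T):=[T^0]-[T^{-1}]\in K_0(\proj\Lambda)$.

\begin{theorem}[\cite{AIR,AI,J}]\label{basic}
\begin{enumerate}[\rm(1)]
\item Taking $H^0$ gives a poset isomorphism from $\tsilt\Lambda$ to
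$\sttilt\Lambda$, the latter being ordered by inclusion of the torsion classes
$\fac M$.
\item A presilting complex is a direct summand of a silting complex and is
determined up to isomorphism by its g-vector. In minimal form, its two terms
have no common non-zero summand. The g-vectors of the indecomposable summands of
a basic silting complex form a basis of $K_0(\proj\Lambda)$.
\item Let $T=C\oplus U\in\tsilt\Lambda$ with $U$ indecomposable. Then
$\tsilt_C\Lambda$ has exactly one other element $\mu_UT=C\oplus U'$. There is a
triangle $U\to C'\to U'\to U[1]$ or $U'\to C'\to U\to U'[1]$ with
$C'\in\add C$. The complexes $\mu_UT$ are the neighbors of $T$ in the graph of
$\tsilt\Lambda$.
\item A finite connected component of this graph is the whole graph.
\item For an idempotent $e$, the assignment $T\mapsto H^0(T)/H^0(T)e\Lambda$
gives an isomorphism from the interval $\tsilt_{e\Lambda}\Lambda$ to
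$\sttilt\Lambda/(e)$.
\end{enumerate}
\end{theorem}

The case of two vertices was settled by Aihara and Kase.

\begin{proposition}[{\cite[Proposition 3.2 and the proof of Lemma 3.3]{AK}}]
\label{two}
Assume that $Q$ has two vertices. The graph of $\sttilt\Lambda$ is a $4$-cycle
if and only if $Q^\circ$ has no arrow. It is a $5$-cycle if and only if
$Q^\circ$ has exactly one arrow $\alpha:i\to j$ and
$e_i\Lambda\alpha=\alpha\Lambda e_j$. In that case the shorter path from
$\Lambda$ to $0$ is $\Lambda\to e_j\Lambda\to0$.
\end{proposition}

Short cycles can be recognized in the graph alone.

\begin{lemma}\label{cycle}
Let $T^0,\dots,T^{\ell-1}$ be a cycle of length $\ell\in\{4,5\}$ in the graph of
$\tsilt\Lambda$. Write $T^0=C\oplus U\oplus V$ with $T^1=\mu_UT^0$ and
$T^{\ell-1}=\mu_VT^0$. Then the cycle is a connected component of the subgraph
on $\tsilt_C\Lambda$.
\end{lemma}

\begin{proof}
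Write $T^1=C\oplus U'\oplus V$ and $T^{\ell-1}=C\oplus U\oplus V'$. Neither
$U\oplus U'$ nor $V\oplus V'$ is presilting. Suppose that $T^2$ misses an
indecomposable summand $W$ of $C$. Then it contains $U'$ and $V$, so it misses
the three summands $W,U,V'$ of $T^{\ell-1}$. This is impossible, as $T^2$ and
$T^{\ell-1}$ are at distance at most two. Thus $T^2$, and symmetrically
$T^{\ell-2}$, contains $C$. Finally, the subgraph on $\tsilt_C\Lambda$ is
$2$-regular.
\end{proof}

\subsection{Path algebras}

We identify an $A$-module with its minimal projective resolution, and write
$\langle-,-\rangle=\dim\Hom_A-\dim\Ext^1_A$ for the Euler form. A module $M$ is
\emph{rigid} if $\Ext_A^1(M,M)=0$, and \emph{exceptional} if it is also
indecomposable. We use the following facts.

\begin{enumerate}[(H1)]
\item The graph of $\tsilt A$ is the exchange graph of cluster tilting objects
in the cluster category of $A$, and it is connected \cite{BMRRT,AIR}.
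\item If $M,N$ are indecomposable and $\Ext_A^1(N,M)=0$, then a non-zero map
$M\to N$ is injective or surjective \cite[Lemma 4.1]{HR}. In particular,
exceptional modules have endomorphism ring $k$.
\item An indecomposable module $M$ with $\langle M,M\rangle>0$ is the only
indecomposable module of its dimension vector \cite{Kac}.
\item Call a pair $(E,B)$ of exceptional modules \emph{linked} if $E\oplus B$ is
rigid, $\Hom_A(B,E)=0$ and $h:=\dim\Hom_A(E,B)>0$. Then the evaluation map
$E^h\to B$ is injective or surjective. If it is surjective with kernel $K$, then
$(K,E)$ is linked and the components of $K\to E^h$ form a basis of
$\Hom_A(K,E)$. This is mutation of exceptional pairs \cite{CB}.
\item If $A$ is wild and $W\in\Db(\mod A)$ is indecomposable, then $\tau^{-m}W$
is a shift of a sincere module for all $m\gg0$. See \cite[Chapter IX]{ASS} for
preprojective modules, and \cite{B}, \cite[Chapter XVIII]{SS} for regular ones.
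\end{enumerate}

Suppose that $\Delta$ is not Dynkin. Order the vertices as $v_1,\dots,v_n$ so
that an arrow $v_i\to v_j$ implies $i>j$, and put
\[E_{mn+i}:=\tau^{-m}P_{v_i}\quad(m\geq0),\qquad
T_s:=E_s\oplus\cdots\oplus E_{s+n-1}\quad(s\geq1).\]
The $E_s$ are the indecomposable preprojective modules, and we have the
following standard description \cite[Chapter VIII]{ASS}.

\begin{enumerate}[(H1)]\setcounter{enumi}{5}
\item $\Hom_A(E_s,E_t)=0$ for $s>t$. Each $T_s$ is a tilting module, $T_1=A$,
$T_{s+1}=\mu_{E_s}T_s$, and $\fac T_s$ consists of the modules with no summand
$E_t$ for $t<s$. The summands of $T_s$ form a section of the Auslander--Reiten
quiver. The algebra $\End_A(T_s)$ is the path algebra of this section, which is
a reorientation of $\Delta$.
\end{enumerate}

The derived equivalence given by $T_s$ induces an equivalence of cluster
categories. Applying (H1) and Theorem \ref{basic}(5) to $\End_A(T_s)$, we get:

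\begin{enumerate}[(H1)]\setcounter{enumi}{6}
\item If $C$ is obtained from $T_s$ by deleting two indecomposable summands,
then the subgraph on $\tsilt_CA$ is a cycle of length $4$ or $5$.
\end{enumerate}

The next lemma is a form of the canonical decomposition of Kac and Schofield
\cite{Kac,S}. It holds for every $\Delta$, and we include a proof valid in any
characteristic.

\begin{lemma}\label{canonical}
Every $\theta\in K_0(\proj A)$ equals $g(T\oplus M)$ for a presilting complex
$T$ and a module $M$ such that $\Hom(T,M[1])=0=\Hom(M,T[1])$ and
$\langle M,M\rangle\leq0$.
\end{lemma}

\begin{proof}
Regard $\theta$ as a dimension vector. Going through the vertices from sources
to sinks, we cancel each negative coordinate by adding a projective module. This
gives $\theta=[N]-[P]$ with $P$ projective and $\Hom_A(P,N)=0$. Among the
modules of its dimension vector, choose $N$ with $\dim\End_A(N)$ minimal, and
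then with as many indecomposable summands $N_s$ as possible. A non-split
extension has a smaller endomorphism ring than the split one
\cite[Section 2.3]{R}, so $\Ext_A^1(N_s,N_t)=0$ for $s\neq t$. Let $M$ be the
sum of the non-rigid $N_s$, and $T$ the sum of $P[1]$ and the rigid $N_s$. Only
the inequality remains to be checked.

Let $N_s,N_t$ be non-rigid with $s\neq t$. An injection $N_s\to N_t$ would make
$\Ext^1_A(N_s,N_s)$ a quotient of $\Ext^1_A(N_t,N_s)=0$, and a surjection would
do the same for $\Ext^1_A(N_t,N_t)$. Hence $\langle N_s,N_t\rangle=0$ by (H2).
Suppose that $\langle N_s,N_s\rangle>0$. The orbit of $N_s$ is not dense, so by
(H3) and semicontinuity we can replace $N_s$ by a decomposable module without
raising $\dim\End_A(N)$. This contradicts the choice of $N$.
\end{proof}

\section{Bifree bimodules and two-term silting complexes}

In this section we prove that the conditions of the Main Theorem are sufficient.
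The split-by-nilpotent extensions of \cite{AK} are not available, since there
may be no surjection $\Lambda\to A$. We use the $A$-bimodule structure of
$\Lambda$ instead.

\begin{definition}
An $A$-bimodule $X$ is \emph{bifree of rank} $d\geq1$ if $e_iX\simeq(e_iA)^d$ as
right modules and $Xe_i\simeq(Ae_i)^d$ as left modules for every vertex $i$.
\end{definition}

Suppose only that $e_iX\simeq P_i^d$ for all $i$. Then $e_iX=V_i\otimes_kP_i$
with $V_i:=e_iXe_i$. As $\Delta$ has no multiple arrows, an arrow
$\alpha:i\to j$ acts by
\begin{equation}\label{action}
\alpha v=\varphi_\alpha(v)\alpha+\sum_{|p|\geq2}\varphi_{\alpha,p}(v)p
\qquad(v\in V_j)
\end{equation}
with linear maps $\varphi_\alpha,\varphi_{\alpha,p}:V_j\to V_i$, where $p$ runs
over the bypasses of $\alpha$. Conversely, any choice of such maps defines a
bimodule.

\begin{lemma}\label{dual}
\begin{enumerate}[\rm(1)]
\item The bimodule given by \eqref{action} is bifree if and only if every
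$\varphi_\alpha$ is invertible.
\item Tensor products of bifree bimodules are bifree. If $X$ is bifree, then
both adjoints of $-\otimes X$ are given by tensoring with bifree bimodules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bimodule is bifree if and only if the multiplication
$\bigoplus_jAe_j\otimes_kV_j\to X$ is bijective. Filter both sides by path
length. The associated graded map sends $p\otimes v$ to
$\varphi_{\alpha_1}\cdots\varphi_{\alpha_m}(v)p$ for $p=\alpha_1\cdots\alpha_m$,
and the claim follows.

(2) The first assertion is clear. The right adjoint is $-\otimes X^\vee$ with
$X^\vee:=\Hom_A(X,A)$, and $X^\vee e_i=Ae_i\otimes_kV_i^*$. For $f\in V_i^*$,
\eqref{action} gives
$f\alpha=\alpha\,(f\circ\varphi_\alpha)+\sum_pp\,(f\circ\varphi_{\alpha,p})$.
So $X^\vee$ is bifree by the left-right dual of (1). The left adjoint is given
by $\Hom_{A^{\rm op}}(X,A)$, which is bifree by symmetry.
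\end{proof}

The next argument carries a stability property along mutations by means of
adjoint functors. Compare \cite{D} for automorphisms and \cite{KKKMM} for skew
group algebras.

\begin{proposition}\label{stable}
If $X$ is bifree of rank $d$, then $T\otimes X\simeq T^d$ for every presilting
complex $T$ over $A$. In particular, $M\otimes X\simeq M^d$ for every rigid
module $M$.
\end{proposition}

\begin{proof}
The assertion holds for the summands of $A$. By (H1), it suffices to consider
$C\oplus U\in\tsilt A$ whose summands satisfy it for all bifree bimodules, and
to prove it for the other complement $U'$ of $C$. Put $F:=-\otimes X$. Both
adjoints of $F$ preserve $\add C$ by Lemma \ref{dual}, whence
\[\Hom(FU',C[1])=0=\Hom(C,FU'[1]).\]
The triangle of Theorem \ref{basic}(3) gives one of the exact sequences
\begin{gather*}
\Hom(FU',FC'[1])\to\Hom(FU',FU'[1])\to\Hom(FU',FU[2]),\\
\Hom(FC',FU'[1])\to\Hom(FU',FU'[1])\to\Hom(FU,FU'[2]).
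\end{gather*}
The left terms vanish because $FC'\in\add C$, and the right terms because the
complexes are two-term. Thus $FU'$ is presilting with g-vector $d\,g(U')$, and
$FU'\simeq(U')^d$ by Theorem \ref{basic}(2).
\end{proof}

Until the end of this section, we assume the following.

\begin{condition}\label{C}
$Q^\circ=\Delta$, and $R_i\alpha+e_i\fa^2e_j=\alpha R_j+e_i\fa^2e_j$ for every
arrow $\alpha:i\to j$ of $\Delta$.
\end{condition}

These are (a) and (b) of the Main Theorem. The inclusion $\Delta\subseteq Q$
gives an algebra homomorphism $A\to\Lambda$. We put $\wh{-}:=-\otimes\Lambda$,
use it to identify $K_0(\proj A)$ with $K_0(\proj\Lambda)$, and write $N_A$ for
the restriction of a $\Lambda$-module $N$.

\begin{lemma}\label{cover}
\begin{enumerate}[\rm(1)]
\item $e_i\Lambda=R_iA$ and $\Lambda e_i=AR_i$ for all $i$.
\item As an $A$-bimodule, $\Lambda$ is a factor of a bifree bimodule.
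\item A non-zero factor $A$-bimodule $Y$ of $\Lambda$ which is free as a right
$A$-module is bifree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $S:=\bigoplus_iR_i$, so that $\Lambda=S\oplus\fa$. Condition \ref{C}
gives $\fa^m=\sum_{|p|=m}Sp+\fa^{m+1}$, where $p$ runs over paths of $\Delta$.
As $\fa$ is nilpotent, $\fa^m=\sum_{|p|\geq m}Sp$. The other side is symmetric.

(2) Choose spaces $V_i$ of a common dimension $d$ and surjections
$\nu_i:V_i\to R_i$. For an arrow $\alpha:i\to j$, the maps
$v\mapsto\alpha\nu_j(v)$ and $v\mapsto\nu_i(v)\alpha$ have the same image in
$e_i\Lambda e_j/e_i\fa^2e_j$. Hence there is an isomorphism
$\varphi_\alpha:V_j\to V_i$ with
$\alpha\nu_j(v)-\nu_i(\varphi_\alpha(v))\alpha\in e_i\fa^2e_j$. By the proof of
(1), this difference equals $\sum_{|p|\geq2}\nu_i(\varphi_{\alpha,p}(v))p$ for
some linear maps $\varphi_{\alpha,p}$. The bimodule defined by \eqref{action} is
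bifree, and $v\otimes p\mapsto\nu_i(v)p$ maps it onto $\Lambda$.

(3) Let $Y\simeq A^d$ as a right module. By (1), the projective module $e_iY$ is
generated by $e_iYe_i$. So it lies in $\add P_i$, and must be $P_i^d$. Again by
(1), $Ye_i$ is a factor of $(Ae_i)^d$. Now compare the total dimensions.
\end{proof}

\begin{proposition}\label{pi}
The functor $\wh{-}$ preserves presilting and silting complexes. Taking basic
parts, it induces an order preserving map $\pi:\tsilt A\to\tsilt\Lambda$. For a
rigid $A$-module $M$, we have
\[\fac\wh M=\{N\in\mod\Lambda\mid N_A\in\fac M\}.\]
\end{proposition}

\begin{proof}
Take a surjection $X\to\Lambda$ with $X$ bifree of rank $d$. For presilting
complexes $T,T'$, the space
$\Hom_\Lambda(\wh T,\wh{T'}[1])=\Hom_A(T,T'\otimes\Lambda[1])$ is a quotient of
$\Hom_A(T^{-1},T'^0\otimes\Lambda)$. Hence it is also a quotient of
$\Hom_A(T,T'\otimes X[1])\simeq\Hom_A(T,T'[1])^d$. As $\wh{-}$ preserves
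generators, the first two assertions follow.

As an $A$-module, $\wh M$ is a factor of $M\otimes X\simeq M^d$. This gives the
inclusion $\subseteq$. Conversely, a surjection $M^c\to N_A$ induces a
surjection $\wh M^c\to N$.
\end{proof}

Here and below, $\wh M$ means the module $M\otimes\Lambda$ when $M$ is a module.

\begin{lemma}\label{criterion}
Assume the following.
\begin{enumerate}[\rm(i)]
\item For each exceptional $A$-module $E$, there is a $\Lambda$-module $N\neq0$
with $N_A\in\add E$.
\item Outside a fixed hyperplane, every g-vector of a presilting complex over
$\Lambda$ is the g-vector of a presilting complex over $A$.
\end{enumerate}
Then $\pi$ is a poset isomorphism, and the indecomposable summands of $T$ and of
$\pi T$ have the same g-vectors.
\end{lemma}

\begin{proof}
Let $\pi T\geq\pi T'$. By (i) and Proposition \ref{pi}, every indecomposable
summand of $H^0(T')$ lies in $\fac H^0(T)$. So $T\geq T'$.

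Let $U\in\tsilt\Lambda$. Take a lattice point $\theta$ outside the hyperplane
and in the interior of the cone spanned by the g-vectors of the summands of $U$.
By (ii), $\theta=g(T')$ with $T'\in\add T$ and $T\in\tsilt A$. Theorem
\ref{basic}(2) gives $\add\wh{T'}=\add U$, whence $\pi T=U$. Since $\pi$ is
injective, $T$ does not depend on $\theta$. Hence the cones of $T$ and $U$
coincide, and so do the lattice bases spanning them.
\end{proof}

We come to the main theorem of this section.

\begin{theorem}\label{free}
If a non-zero factor algebra $\Gamma$ of $\Lambda$ is free as a right
$A$-module, then the assumptions of Lemma \ref{criterion} hold. In particular,
$\pi$ is a poset isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{cover}(3), $\Gamma$ is bifree, say of rank $d$. Then (i) holds
with $N=E\otimes\Gamma$ by Proposition \ref{stable}.

For (ii), let $U$ be presilting over $\Lambda$, and write $g(U)=g(T\oplus M)$ as
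in Lemma \ref{canonical}. We show that $M=0$, using a tangent space argument as
in \cite{DF}. Regard $T_\Gamma:=T\otimes\Gamma$ and $M_\Gamma:=M\otimes\Gamma$
as two-term complexes of projective $\Gamma$-modules, with differentials $d_T$
and $d_M$. Note that $d_M$ is injective. Proposition \ref{stable}, applied to
$-\otimes\Gamma$ and to its left adjoint on $\mod A$, gives
\begin{equation}\label{vanish}
\Hom_\Gamma(T_\Gamma\oplus M_\Gamma,T_\Gamma[1])=0
=\Hom_\Gamma(T_\Gamma,M_\Gamma[1]).
\end{equation}

Let $P^{-1},P^0$ be the terms of $T_\Gamma\oplus M_\Gamma$. Put
$\mathcal V:=\Hom_\Gamma(P^{-1},P^0)$ and
$\mathcal V':=\Hom_\Gamma(M_\Gamma^{-1},M_\Gamma^0)$. The maps defining
presilting complexes form an open subset $\mathcal O$ of $\mathcal V$. It is not
empty. Indeed, $U\otimes_\Lambda\Gamma$ is presilting with the right g-vector,
so by Theorem \ref{basic}(2) it acquires the terms $P^{-1},P^0$ after adding a
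contractible complex to its minimal form. Consider
\[\Aut(P^0)\times\Aut(P^{-1})\times\mathcal V'\to\mathcal V,\qquad
(a,b,f)\mapsto a\circ(d_T\oplus f)\circ b.\]
The image of its differential at $(1,1,d_M)$ contains $\mathcal V'$ and all
null-homotopic maps, so it is $\mathcal V$ by \eqref{vanish}. Hence this
morphism is dominant, and $d_T\oplus f\in\mathcal O$ for all $f$ in a non-empty
open subset of $\mathcal V'$.

Injectivity is also a non-empty open condition on $f$, so we may choose such an
$f$ injective. Its cokernel $N$ is a $\Gamma$-module of projective dimension at
most one with $\Ext^1_\Gamma(N,N)=0$, and its dimension vector is $d$ times that
of $M$. Therefore
\[\dim\End_\Gamma(N)=\dim\Hom_\Gamma(M_\Gamma^0,N)-\dim\Hom_\Gamma(M_\Gamma^{-1},N)
=d\langle M,M\rangle\leq0.\]
Thus $N=0$ and $M=0$.
\end{proof}

The hypothesis of Theorem \ref{free} can be tested as follows. Call an ideal $K$
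of $\Lambda$ \emph{closed} if, for all vertices $i,j$, each of the memberships
\[\sum_pr_pp\in K\quad(r_p\in R_i),\qquad\sum_ppr_p\in K\quad(r_p\in R_j)\]
implies that all $r_p$ lie in $K$. Here $p$ runs over the paths of $\Delta$ from
$i$ to $j$. Start with the zero ideal, and repeatedly enlarge it to the ideal
generated by all such coefficients. After at most $\dim\Lambda$ steps we reach
the smallest closed ideal $K_\Lambda$.

\begin{proposition}\label{closed}
The following are equivalent:
\begin{enumerate}[\rm(1)]
\item some non-zero factor algebra of $\Lambda$ is free as a right $A$-module;
\item there is a non-zero $A$-bimodule map from $\Lambda$ to a bifree bimodule;
\item $K_\Lambda\neq\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2) is Lemma \ref{cover}(3).

(2)$\Rightarrow$(3) Let $K\neq\Lambda$ be the intersection of the kernels of all
bimodule maps $f:\Lambda\to Y$ with $Y$ bifree. Fix a surjection $X\to\Lambda$
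with $X$ bifree. Each such $f$ gives a bimodule map
\[\Lambda\to\Hom_A(\Lambda,Y)\subseteq\Hom_A(X,Y)=Y\otimes X^\vee,\qquad
\lambda\mapsto f(\lambda\,-).\]
Its target is bifree by Lemma \ref{dual}, so $f(K\Lambda)=0$. Hence $K$ is a
right ideal, and by symmetry an ideal. If $\sum r_pp\in K$, then
$\sum f(r_p)p=0$ in $e_iY=e_iYe_i\otimes_kP_i$, so all $f(r_p)$ vanish. Together
with the symmetric statement, this shows that $K$ is closed.

(3)$\Rightarrow$(1) Put $\Gamma:=\Lambda/K_\Lambda$ and
$d_i:=\dim e_i\Gamma e_i$. By Lemma \ref{cover}(1) and closedness,
$e_i\Gamma\simeq P_i^{d_i}$ and $\Gamma e_j\simeq(Ae_j)^{d_j}$. Computing
$\dim e_i\Gamma e_j$ in both ways gives $d_i=d_j$ for each arrow $i\to j$. As
$\Delta$ is connected, $\Gamma$ is free.
\end{proof}

For $\Delta=\At_{r,1}$, let $\Lambda[\beta^{-1}]$ be obtained from $\Lambda$ by
adjoining elements $\beta_i^{-1}=e_i\beta_i^{-1}e_{i-1}$ with
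$\beta_i\beta_i^{-1}=e_{i-1}$ and $\beta_i^{-1}\beta_i=e_i$. We put
$b_i:=\beta_1\cdots\beta_i$, $b_0:=e_0$, $t:=\alpha b_r^{-1}$ and
$\delta:=(1,\dots,1)$.

\begin{theorem}\label{tame}
If $\Delta=\At_{r,1}$ and $\dim\Lambda[\beta^{-1}]=\infty$, then the assumptions
of Lemma \ref{criterion} hold. In particular, $\pi$ is a poset isomorphism.
\end{theorem}

\begin{proof}
We have $\Lambda[\beta^{-1}]\simeq\operatorname{Mat}_{r+1}(\Sigma)$ with
$\Sigma:=e_0\Lambda[\beta^{-1}]e_0$. Let $R$ and $J$ be the images of $R_0$ and
$J_0$ in $\Sigma$. Condition \ref{C} gives $b_iR_ib_i^{-1}=R$ and $Rt+R=tR+R$.
Hence $t^mR\subseteq\sum_{s\leq m}Rt^s$ and $\Sigma=\sum_{m\geq0}Rt^m$. Since
$J$ is nilpotent and $\dim\Sigma=\infty$, the cyclic right $k[t]$-module
$\Sigma/J\Sigma$ is infinite dimensional, hence free.

Thus the infinite dimensional $\Lambda$-module
$N:=e_0\Lambda[\beta^{-1}]/J\Lambda[\beta^{-1}]$ has a basis $x_{i,m}:=t^mb_i$
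$(0\leq i\leq r,\ m\geq0)$ with
\[x_{i-1,m}\beta_i=x_{i,m},\qquad x_{0,m}\alpha=x_{r,m+1},\qquad
x_{i,m}R_i\subseteq\sum_{s\leq m}kx_{i,s}.\]
Arrange the basis in the list
\begin{equation}\label{list}
x_{r,0},\ x_{r-1,0},\ \dots,\ x_{0,0},\ x_{r,1},\ x_{r-1,1},\ \dots,\ x_{0,1},\
x_{r,2},\ \dots
\end{equation}
The string modules over $A$ correspond to the finite intervals of this list, up
to shifts by $r+1$. An initial segment spans a $\Lambda$-submodule of $N$ if it
does not end at the vertex $0$. An interval starting at the vertex $r$ can be
shifted to an initial segment, and any other interval is preceded by a segment
which does not end at $0$. So every interval not ending at $0$ is realized by a
subquotient of the $\Lambda$-module $N$.

Apply the same argument to $\Lambda^{\rm op}$ and take $k$-duals. This realizes
every interval not starting at $r$. The remaining string modules and the band
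modules have dimension vector in $\mathbb Z\delta$, so they are not exceptional.
This proves (i).

For (ii), write $\theta=g(T\oplus M)$ as in Lemma \ref{canonical}, and suppose
that $M\neq0$. Then the dimension vector of $M$ is a multiple of $\delta$. As
$M$ is sincere and $\Hom_A(P,M)=0$ in the proof of that lemma, $T$ is a module.
Now $\langle M,T\rangle$ and $\langle T,M\rangle$ are non-negative with sum
zero. Hence $\theta$ lies in the hyperplane $\langle\delta,-\rangle=0$.
\end{proof}

\section{Main results}

We now prove the converse. Until Corollary \ref{main}, fix a poset isomorphism
\[\rho:\tsilt A\xrightarrow{\sim}\tsilt\Lambda.\]
It sends the maximum $A$ to $\Lambda$. So we can identify the vertices of
$\Delta$ and $Q$ in such a way that $\rho(\mu_{P_i}A)=\mu_{e_i\Lambda}\Lambda$.

The first step follows \cite[Lemma 3.3]{AK}; see also \cite{K2}.

\begin{lemma}\label{quiver}
Condition \ref{C} holds.
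\end{lemma}

\begin{proof}
Let $i\neq j$ and $e:=1-e_i-e_j$. The graph of
$\tsilt_{eA}A\simeq\sttilt A/(e)$ is a cycle of length $4$ or $5$. By Lemma
\ref{cycle} and Theorem \ref{basic}(4) and (5), $\rho$ induces an isomorphism
$\sttilt A/(e)\simeq\sttilt\Lambda/(e)$ which matches the mutations of the
maximum at $i$ and at $j$. By Proposition \ref{two}, $Q$ and $\Delta$ have the
same arrows between $i$ and $j$. Thus $Q^\circ=\Delta$.

As $\Delta$ is acyclic, $e_i(\Lambda/(e))e_j=e_i\Lambda e_j/e_i\fa^2e_j$. So the
equality of Proposition \ref{two} for $\Lambda/(e)$ is the required one.
\end{proof}

Hence the map $\pi$ of Proposition \ref{pi} is defined. We do not know yet that
it is injective, but we can compare it with $\rho$ on the modules $T_s$.

\begin{proposition}\label{survive}
Assume that $\Delta$ is not Dynkin. For every $s\geq1$, there is a
$\Lambda$-module $B_s\neq0$ with $(B_s)_A\in\add E_s$.
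\end{proposition}

\begin{proof}
Call $T\in\tsilt A$ \emph{matched} if $\rho T=\pi T$ and, for every
indecomposable summand $U$ of $T$, the complex $\wh U$ is indecomposable and
$\rho(\mu_UT)=\mu_{\wh U}(\pi T)$. Then $T_1=A$ is matched. We claim that if
$T=T_s$ is matched, then so is each $\mu_UT$.

Let $U'$ and $U^*$ be the new summands of $\mu_UT$ and $\mu_{\wh U}(\pi T)$. In
the basis of g-vectors given by $T$, both $g(U')$ and $g(U^*)$ have coefficient
$-1$ at $g(U)$. So $\wh{U'}\notin\add\pi T$, which forces
$\pi(\mu_UT)=\mu_{\wh U}(\pi T)$. Moreover, $\wh{U'}$ is the direct sum of one
copy of $U^*$ and of copies of the $\wh V$, where $V\neq U$ runs over the other
summands of $T$.

Fix such a $V$ and write $T=C\oplus U\oplus V$. By (H7), $\tsilt_CA$ is a cycle
\[T^0=T,\quad T^1=\mu_UT,\quad\dots,\quad T^{\ell-1}=\mu_VT\qquad(\ell=4,5).\]
By Lemma \ref{cycle}, its image under $\rho$ is a connected component of
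$\tsilt_{\wh C}\Lambda$. In particular $\rho T^2=\mu_{\wh V}(\rho T^1)$. It
remains to show that $\wh V$ is not a summand of $\wh{U'}$.

Suppose that it is. As $T^2$ contains $C\oplus U'$, we get $\pi T^2=\pi T^1$,
and this complex contains $\wh V$. On the other hand $T^{\ell-2}$ contains $V'$,
so $\pi T^{\ell-2}$ contains $V^*$ and does not contain $\wh V$. This rules out
$\ell=4$. Let $\ell=5$. Adjacent elements of $\tsilt A$ share $n-1$ summands
with independent g-vectors, so their images under $\pi$ are equal or adjacent.
Thus $\pi T^3\in\tsilt_{\wh C}\Lambda$ is equal or adjacent to each of
$\pi T^2=\rho T^1$ and $\pi T^4=\rho T^4$. In a $5$-cycle this forces
$\pi T^3=\rho T^0$, which contains $\wh V$. This contradiction proves the claim.

By induction every $T_s$ is matched, so $\pi T_s>\pi T_{s+1}$. By Proposition
\ref{pi} and (H6), there is a $\Lambda$-module $N$ with $N_A=E_s^c\oplus N'$,
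where $c>0$ and $N'\in\fac T_{s+1}$. Here $N'$ is the largest $A$-submodule of
$N$ in $\fac T_{s+1}$. The submodule $N'\Lambda$ is a factor of $\wh{N'}$, so it
lies in $\fac T_{s+1}$ by Proposition \ref{pi}. Hence $N'\Lambda=N'$, and we
take $B_s:=N/N'$.
\end{proof}

We now distinguish three cases, beginning with the one closest to trees.

\begin{proposition}\label{caseone}
If $\Delta$ has no bypass, then $A\to\Lambda/L$ is an isomorphism, where $L$ is
the ideal of $\Lambda$ generated by the loops.
\end{proposition}

\begin{proof}
For trees this is \cite[Proposition 3.9 and Lemma 3.10]{AK}, so we may assume
that $\Delta$ is not Dynkin. Condition \ref{C} now reads $R_i\alpha=\alpha R_j$.
In this bimodule, $J_i\alpha$ is the unique maximal left submodule and
$\alpha J_j$ is the unique maximal right submodule. Both are sub-bimodules, so
they coincide. Hence $e_iL=J_i\Lambda=J_iA$.

By Proposition \ref{survive}, there is a $\Lambda$-module $B\neq0$ with
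$B_A=Be_i\otimes_kP_i$. Then $BL=Be_iJ_i\otimes_kP_i$, so $B/BL$ is a non-zero
sum of copies of $P_i$. Thus the kernel of the surjection $A\to\Lambda/L$
annihilates every $P_i$, and is zero.
\end{proof}

\begin{proposition}\label{casetwo}
If $\Delta=\At_{r,1}$, then $\dim\Lambda[\beta^{-1}]=\infty$.
\end{proposition}

\begin{proof}
The string module $M_m$ on the interval from $x_{r,0}$ to $x_{r,m}$ in
\eqref{list} is preprojective. By Proposition \ref{survive}, $M_m^{c_m}$ is the
restriction of a $\Lambda$-module $N_m$ for some $c_m>0$. Let $\mathcal R$ be
the quotient of $\prod_m\End_k(N_m)$ by the ideal of the sequences $(f_m)$ for
which $\operatorname{rank}(f_m)/c_m$ is bounded. Writing operators on the right,
we have an algebra homomorphism $\Lambda\to\mathcal R$.

Let $\beta_i^{-1}$ act on each copy of $M_m$ by $x_{i,s}\mapsto x_{i-1,s}$ for
$s<m$, and by zero on the other basis vectors. The relations of
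$\Lambda[\beta^{-1}]$ hold up to operators of rank at most $c_m$, so we obtain
$\Lambda[\beta^{-1}]\to\mathcal R$. The element $t$ acts by
$x_{0,s}\mapsto x_{0,s+1}$ for $s<m-1$. Hence a non-zero polynomial in $t$ of
degree $e$ has rank at least $c_m(m-e)$ on $N_m$, and is non-zero in
$\mathcal R$.
\end{proof}

In the remaining case, $\Delta$ has a bypass and is not $\At_{r,1}$. Then its
underlying graph properly contains a cycle, so $A$ is wild and $n\geq3$. We keep
this assumption up to Theorem \ref{casethree}.

Fix a surjection $X\to\Lambda$ with $X$ bifree of rank $d$, and put
$F:=-\otimes X$. This is an exact functor on $\mod A$, and $\wh{-}$, viewed as a
functor to $\mod A$, is a quotient of it. For an exceptional module $E$, put
\[\gamma(E):=\dim\Hom_A(\wh E,E),\qquad GE:=E^{\gamma(E)},\]
and let $q_E:\wh E\to GE$ be given by a basis of $\Hom_A(\wh E,E)$. Every map
from $\wh E$ to an object of $\add E$ factors through $q_E$. The composition
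$E^d\simeq FE\to\wh E\to GE$ is a scalar matrix with independent rows, so it is
a split surjection. By Proposition \ref{survive} and adjunction,
$1\leq\gamma(E_s)\leq d$ for all $s$.

We say that a map $f:E\to B$ of exceptional modules \emph{descends} if
$q_B\circ\wh f=Gf\circ q_E$ for some map $Gf:GE\to GB$, which is then unique.
Such maps are closed under linear combinations and composition. Our aim is to
turn $G$ into a functor.

\begin{lemma}\label{descend}
Let $E$ and $B$ be exceptional modules.
\begin{enumerate}[\rm(1)]
\item If the evaluation map $\Hom_A(E,B)\otimes_kE\to B$ is injective, then all
maps $E\to B$ descend.
\item Let $f:E\to B$ be injective and a composition of maps between exceptional
modules, each of which spans its $\Hom$-space. Then $\gamma(E)\geq\gamma(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum of the images of all maps $E\to GB$ lies in $\add E$. It contains
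the image of any map $\wh E\to GB$, since $\wh E\in\fac E$.

(2) By Proposition \ref{stable}, $F$ sends each factor of $f$ to that factor
times a scalar $d\times d$ matrix. So $Ff$ is $f$ times a scalar matrix, which
is invertible as $Ff$ is injective. Hence the image of $FE\to FB\to GB$ is
isomorphic to $E^{\gamma(B)}$. This image is a factor of $\wh E$.
\end{proof}

The inductions in the next proof are of the kind used for degrees of irreducible
maps \cite{L}.

\begin{lemma}\label{constant}
There are $s_0$ and $\gamma\geq1$ such that $\gamma(E_s)=\gamma$ for all
$s\geq s_0$.
\end{lemma}

\begin{proof}
We say that $\tau^{-m}P_v$ \emph{lies over} $v$. We represent the arrows of the
preprojective component by irreducible maps satisfying the mesh relations. The
\emph{core} of $\Delta$ is what remains after repeatedly deleting leaves. It is
connected and contains all cycles, and each of its vertices has at least two
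neighbors in it. An ordered pair $(v,w)$ of adjacent vertices is \emph{endless}
if it begins an infinite walk without backtracking. This holds if $v,w$ are in
the core, and if $w$ is closer to the core than $v$.

\emph{Step 1.} Let $Z$ lie over $v$, and let $\bigoplus_wZ_w\to Z$ be the
minimal right almost split map, with $Z_w$ over $w$. If $(v,l)$ is endless, then
$\bigoplus_{w\neq l}Z_w\to Z$ is injective.

We use induction on the index $s$ of $Z=E_s$. The claim is clear for $Z$
projective. Otherwise the kernel is isomorphic to that of $\tau Z\to Z_l$. There
is an endless pair $(l,l')$ with $l'\neq v$, so the latter map is injective by
the claim for $Z_l$. In particular, every arrow over an endless pair is
injective.

\emph{Step 2.} Let $Z_0\to\cdots\to Z_m$ $(m\geq2)$ be a path of non-projective
modules over a walk $w_0,\dots,w_m$ without backtracking. If $(w_1,l)$ is
endless for some $l\neq w_0,w_2$, then $Z_0\to Z_m$ is injective.

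By Step 1, $Z_0\oplus\tau Z_2\to Z_1$ is injective. Suppose that
$Z_0\oplus\tau Z_{j+1}\to Z_j$ is injective. The almost split sequence
$0\to\tau Z_{j+1}\to Z_j\oplus Z'\to Z_{j+1}\to0$ then shows that
$Z_0\oplus Z'\to Z_{j+1}$ is injective. If $j+1<m$, then $\tau Z_{j+2}$ is a
summand of $Z'$, and we continue.

\emph{Step 3.} If $Z\to Z'$ is an arrow over an endless pair, then
$\gamma(Z)\geq\gamma(Z')$.

Take a longest path from $Z$ to $Z'$. By (H6), it lies in a section $T_s$, and
each of its arrows spans its $\Hom$-space. Either it is the given arrow, or the
two together lie over a cycle and hence over the core. In both cases its arrows
are injective by Step 1, and Lemma \ref{descend}(2) applies.

\emph{Step 4.} By Step 3, $\gamma(\tau^{-m}P_v)$ is non-increasing in $m$ for
$v$ in the core, and its limit $\gamma\geq1$ does not depend on $v$. Let $Z=E_s$
lie over a vertex outside the core, with $s\gg0$. Following arrows toward the
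core, we get $\gamma(Z)\geq\gamma$.

For the converse, lift the shortest walk from the core to this vertex to a path
$Z_1\to\cdots\to Z_m=Z$. Its arrows lie over no cycle, so they span their
$\Hom$-spaces. As in Step 3, there is an arrow $Z_0\to Z_1$ over the core which
spans its $\Hom$-space. The vertex under $Z_1$ has a second neighbor in the
core, so $Z_0\to Z$ is injective by Step 2. Hence
$\gamma=\gamma(Z_0)\geq\gamma(Z)$.
\end{proof}

Wildness enters in the following lemma.

\begin{lemma}\label{far}
For $s\gg0$, every map between indecomposable summands of $T_s$ descends.
\end{lemma}

\begin{proof}
Such maps are generated by the arrows of the section, and there are finitely
many $\tau$-orbits of arrows. So we fix an arrow $Z\to Z'$ and show that all
maps from $L_0:=\tau^{-m}Z$ to $L_1:=\tau^{-m}Z'$ descend for $m\gg0$.

The pair $(L_0,L_1)$ is linked. As long as the evaluation map of $(L_j,L_{j+1})$
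is surjective, (H4) gives a linked pair $(L_{j-1},L_j)$ and an exact sequence
\[0\to L_{j-1}\xrightarrow{\ \iota\ }L_j^h\xrightarrow{\ \kappa\ }L_{j+1}\to0.\]
The $L_j$ are preprojective, with decreasing indices. So we reach a pair
$(L_{-u},L_{-u+1})$ whose evaluation map is injective. By Lemma
\ref{descend}(1), all maps $L_{-u}\to L_{-u+1}$ descend.

Since $n\geq3$ and $Z\oplus Z'$ is a summand of a tilting module, there is an
indecomposable $W\in\Db(\mod A)$ with $\RHom(Z\oplus Z',W)=0$. The sequences
above give $\RHom(L_j,\tau^{-m}W)=0$ for all $j$. On the other hand, (H5) shows
that $\RHom(E_t,\tau^{-m}W)\neq0$ for all $t<s_0$ once $m\gg0$. For such $m$, we
conclude that $\gamma(L_j)=\gamma$ for all $j$.

Now suppose that all maps $L_{j-1}\to L_j$ descend, and let $N$ be the cokernel
of $G\iota:GL_{j-1}\to(GL_j)^h$. It is a factor of $\wh{L_{j+1}}$, hence of
$L_{j+1}^d$, so $\Hom_A(N,L_j)=0$. Thus $\Hom_A(G\iota,L_j)$ is injective. Its
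source and target both have dimension $h\gamma$, so it is bijective. Therefore
$G\iota$ is a minimal left $\add L_j$-approximation of $L_{j-1}^\gamma$. So is
$\iota^{\oplus\gamma}$, whence $N\simeq L_{j+1}^\gamma$.

The surjection $\wh{L_{j+1}}\to N$ thus factors through $GL_{j+1}$, and the
resulting map $GL_{j+1}\to N$ is an isomorphism by dimension. This means that
the components of $\kappa$ descend. They span $\Hom_A(L_j,L_{j+1})$, so
induction on $j$ finishes the proof.
\end{proof}

\begin{theorem}\label{casethree}
If $\Delta$ has a bypass and is not $\At_{r,1}$, then some non-zero factor
algebra of $\Lambda$ is free as a right $A$-module.
\end{theorem}

\begin{proof}
Consider the following statement: the functor $\wh{-}:\add T_s\to\mod A$ has a
quotient functor $G$ with $GE\simeq E^\gamma$ for every summand $E$ of $T_s$. It
holds for $s\gg0$ by Lemmas \ref{constant} and \ref{far}. We show that it passes
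from $s>1$ to $s-1$. (The new quotient need not be the one given by $q_E$.)

Write $T_s=C\oplus E$ with $E=E_{s+n-1}$, so that $T_{s-1}=C\oplus\tau E$. There
is an almost split sequence
\[0\to\tau E\to C'\xrightarrow{\ f\ }E\to0\qquad(C'\in\add C),\]
and $\Hom_A(C,\tau E)=0=\Ext^1_A(C,\tau E)$. As $F(\tau E)\simeq(\tau E)^d$,
both $\Hom_A(C,f)$ and $\Hom_A(C,Ff)$ are bijective.

Let $F'$ be the kernel of $F\to G$ on $\add T_s$. The sequence
$0\to F'\to F\to G\to0$ splits on each object. Hence $\Hom_A(C,Gf)$ is
surjective, and so bijective by dimension. Then $\Hom_A(C,F'f)$ is bijective as
well. We draw two conclusions. First, $Gf$ is a minimal right
$\add C$-approximation of $E^\gamma$, so
$\operatorname{Ker}Gf\simeq(\tau E)^\gamma$. Second, $F'f$ is surjective,
because $F'E\in\add E\subseteq\fac C$. By the snake lemma,
$F(\tau E)\to\operatorname{Ker}Gf$ is surjective.

Therefore $G(\tau E):=\operatorname{Ker}Gf$ is the image of
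$\wh{\tau E}\to\wh{C'}\to GC'$. Every map $\tau E\to C$ factors through $C'$,
and there is no non-zero map $C\to\tau E$. So this defines the required quotient
functor on $\add T_{s-1}$.

For $s=1$, we obtain a factor $A$-bimodule $GA$ of $\Lambda$ which is free of
rank $\gamma\geq1$ as a right module. Now apply Lemma \ref{cover}(3) and
Proposition \ref{closed}.
\end{proof}

Putting the three cases together, we obtain the Main Theorem.

\begin{corollary}\label{main}
We have $\sttilt\Lambda\simeq\sttilt k\Delta$ if and only if conditions
{\rm(a)}, {\rm(b)}, {\rm(c)} and {\rm(c$'$)} of the Main Theorem hold. In this
case $-\otimes_{kQ^\circ}\Lambda$ induces such an isomorphism, and the two
algebras have the same g-vectors of indecomposable presilting complexes.
\end{corollary}

\begin{proof}
The ``if'' part and the last assertion are Theorems \ref{free} and \ref{tame}
with Lemma \ref{criterion}. For the ``only if'' part, Lemma \ref{quiver} gives
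(a) and (b). Proposition \ref{caseone} and Theorem \ref{casethree} give (c), and
Proposition \ref{casetwo} gives (c$'$).
\end{proof}

Without bypasses we have $e_i\fa^2e_j=0$ for each arrow $i\to j$. So Lemma
\ref{quiver}, Proposition \ref{caseone} and Theorem \ref{free} give a simpler
statement. It applies to the Hasse quiver of any finite connected poset.

\begin{corollary}\label{nobypass}
Assume that $\Delta$ has no bypass. Then $\sttilt\Lambda\simeq\sttilt k\Delta$
if and only if $Q^\circ\simeq\Delta$, $e_i\Lambda\alpha=\alpha\Lambda e_j$ for
every arrow $\alpha:i\to j$ of $Q^\circ$, and $I$ is contained in the ideal of
$kQ$ generated by the loops.
\end{corollary}

\begin{remark}
For trees, Aihara and Kase observed that sufficiency also follows by applying
the reduction theorem of \cite{EJR} repeatedly. That method can reach $k\Delta$
only if $k\Delta$ is a factor algebra of $\Lambda$, so it does not cover Example
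\ref{root} below. Induction to skew group algebras is studied in \cite{KKKMM},
where surjectivity onto the whole poset is proved under a $\tau$-tilting
finiteness assumption. Theorem \ref{free} needs no such assumption, but it is
specific to path algebras.
\end{remark}

We close with two examples. The first shows that the free factor algebra in (c)
cannot always be taken of rank one.

\begin{example}\label{root}
Let $\Delta$ have at least four vertices and contain $\At_{2,1}$ as a subquiver.
Fix $q\in k^\times$ and $N\geq2$. Add a loop $\varepsilon_i$ at each vertex, put
$\varepsilon:=\sum_i\varepsilon_i$, and define $\Lambda$ by the relations
\[\varepsilon^N=0,\qquad\varepsilon\alpha=q\alpha\varepsilon+\beta_1\beta_2,
\qquad\varepsilon a=a\varepsilon\ \text{ for the other arrows $a$ of $\Delta$}.\]
Condition \ref{C} holds. With $[m]:=1+q+\cdots+q^{m-1}$, we have
\[\varepsilon^m\alpha=q^m\alpha\varepsilon^m+[m]\beta_1\beta_2\varepsilon^{m-1}.\]
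Without the relation $\varepsilon^N=0$, we get an Ore extension of $A$. If
$[m]=0$ for some $1\leq m\leq N$, then $\varepsilon^m$ is central in it, and
$\Lambda/(\varepsilon^m)$ is free of rank $m$ over $A$. Otherwise the formula
shows, by descending induction, that $K_\Lambda$ contains $\varepsilon_0^m$ and
$\varepsilon_2^m$ for all $m\geq0$. Then $e_0\in K_\Lambda$, and
$K_\Lambda=\Lambda$ since $\Delta$ is connected. Therefore
\[\sttilt\Lambda\simeq\sttilt k\Delta\iff
1+q+\cdots+q^{m-1}=0\ \text{ for some }2\leq m\leq N.\]
This holds, for instance, when $q=-1$. However, $k\Delta$ is never a factor
algebra of $\Lambda$. A surjection onto it would kill the loops, and so factor
through the smaller algebra $k\Delta/(\beta_1\beta_2)$.
\end{example}

The second example shows that the exception in the Main Theorem is necessary.

\begin{example}\label{exception}
We let operators act on $k[t]$ from the right. For $0\leq i,j\leq2$, let
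$u_{ij}$ send $t^{i+3m}$ to $t^{j+3m}$ for all $m\geq0$, and kill the other
monomials. Then $R:=k+ku_{10}+ku_{21}+ku_{20}$ is a local algebra, and
\begin{align*}
u_{10}t&=u_{11},&u_{21}t&=u_{22},&u_{20}t&=u_{21},\\
tu_{10}&=u_{00},&tu_{21}&=u_{11},&tu_{20}&=u_{10}.
\end{align*}
Since $u_{00}+u_{11}+u_{22}=1$, we have $Rt+R=tR+R$. Thus
\[\Lambda:=\begin{pmatrix}R&R&Rt+R\\0&R&R\\0&0&R\end{pmatrix}\]
is an algebra. It satisfies Condition \ref{C} for $\Delta=\At_{2,1}$, with
$\beta_1,\beta_2$ given by the entry $1$ and $\alpha$ by the entry $t$. Its
action on $k[t]^3$ extends to $\Lambda[\beta^{-1}]$, so (c$'$) holds and
$\sttilt\Lambda\simeq\sttilt k\At_{2,1}$.

On the other hand, $K_\Lambda$ meets the three diagonal copies of $R$ in the
same ideal $K$, because $\beta_1,\beta_2$ commute with $R$. The relation
$u_{20}\alpha=u_{21}\beta_1\beta_2$ gives $u_{21}\in K$. Next,
$u_{10}\alpha=\alpha u_{21}$ gives $u_{10}\in K$. Finally,
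$\beta_1\beta_2=\alpha u_{10}+\alpha u_{21}+u_{21}\alpha$ gives $1\in K$. By
Proposition \ref{closed}, no non-zero factor algebra of $\Lambda$ is free over
$k\At_{2,1}$.
\end{example}

\end{document}
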